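# A variational proof of completeness of the Bethe ansatz for Gaudin models of types B, C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Mukhin and Varchenko proved that the Gaudin Bethe ansatz is complete, at generic points, on the tensor product of a finite-dimensional irreducible module with any number of vector representations of type B, C or D. Their proof solves the two-point Bethe equations in closed form. We give a short proof in which these equations are never solved. A solution is the maximum point of a positive function on a polytope, and a triangularity argument then adds tensor factors one at a time. The method also gives completeness for minuscule representations of every simple Lie algebra.

## 1. Introduction

### The Bethe ansatz

Let $\mathfrak g$ be a complex simple Lie algebra. Fix an invariant form $(\,,)$ with $(\alpha,\alpha)>0$ for roots $\alpha$; its normalization does not affect the results. Let $\Omega\in\mathfrak g\otimes\mathfrak g$ be the Casimir tensor. For a simple root $\alpha$, let $F_\alpha$ be the lowering Chevalley generator.

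Fix dominant integral weights $\Lambda_0,\dots,\Lambda_N$. Let $V_{\Lambda_k}$ be the corresponding irreducible modules, with highest weight vectors $v_k$. For distinct complex numbers $z_0,\dots,z_N$, the Gaudin Hamiltonians
$$H_k=\sum_{j\ne k}\frac{\Omega^{(k,j)}}{z_k-z_j}$$
act on the space $\operatorname{Sing}(V_{\Lambda_0}\otimes\dots\otimes V_{\Lambda_N})$ of singular vectors.

Take variables $t_1,\dots,t_l$, and attach to each $t_i$ a simple root $\beta_i$, its *colour*. The *weight* of $t$ is $\sum_k\Lambda_k-\sum_i\beta_i$. The *Bethe equations* are
$$\sum_{k}\frac{(\beta_i,\Lambda_k)}{t_i-z_k}-\sum_{j\ne i}\frac{(\beta_i,\beta_j)}{t_i-t_j}=0,\qquad i=1,\dots,l.\tag{1}$$
Terms with zero numerator are omitted, and all other denominators must be nonzero.

The *Bethe vector* of a solution is the value of the weight function of [SV],
$$\omega(z,t)=\sum\ \bigotimes_{k=0}^N\ \frac{F_{\beta_{i_h}}\cdots F_{\beta_{i_1}}v_k}{(t_{i_1}-z_k)(t_{i_2}-t_{i_1})\cdots(t_{i_h}-t_{i_{h-1}})}.\tag{2}$$
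The sum runs over all distributions of $1,\dots,l$ into $N+1$ ordered, possibly empty, lists, and $(i_1,\dots,i_h)$ denotes the $k$-th list.

We prove the main theorem of [LMV], namely its Theorem 4.5 together with the analogues for types C and D in its Section 5.

**Theorem A.** *Let $\mathfrak g$ be of type $B_r$ or $C_r$ with $r\ge2$, or of type $D_r$ with $r\ge3$. Let $V$ be the vector representation, let $\lambda$ be dominant integral, and let $N\ge0$. For all $z$ in a nonempty Zariski-open subset of $\mathbb C^{N+1}$, the space $\operatorname{Sing}(V_\lambda\otimes V^{\otimes N})$ has a basis of Bethe vectors, and $H_0,\dots,H_N$ are diagonal in this basis. In types B and C their joint spectrum is simple.*

### Previous work

Mukhin and Varchenko [MV1] reduced completeness to two-point problems. They proved it for products of the first and last fundamental representations of $\mathfrak{sl}_n$, and for all fundamental representations of $\mathfrak{sl}_4$.

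The proof of Theorem A in [LMV] has four steps.

1. The reproduction procedure turns the two-point equations into a recursion, which is solved in closed form.
2. The formulas are used to exclude collisions of the variables.
3. Varchenko's theorem [V2] shows that the Bethe vectors are nonzero.
4. Following [MV1, MVY], the many-point Bethe vectors are shown to degenerate to iterated singular vectors.

The details are given there for type B, and the formulas for types C and D are stated. Lu and Mukhin [LM] later treated $G_2$ by the same method. I know of no other proof of Theorem A.

Rybnikov [R] described the spectrum of the full Gaudin algebra in terms of opers, for every $\mathfrak g$. This does not supply solutions of (1), which can fail to exist for general highest weights [MV3].

### What is new

Steps 1 and 2 are replaced by a maximum argument resting on the inequality
$$\frac{(a-x)(x-b)}{a-b}\le\min(a-x,\;x-b)\qquad(b<x<a).\tag{3}$$
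Step 3 is replaced by a short computation of one component of the Bethe vector. In step 4 only that component has to be followed. The three types are treated together. We do not rederive the closed formulas of [LMV], since the theorem does not need them.

Theorem A is proved in Sections 3 and 4. Section 5, which is not needed for it, proves an extension that to my knowledge is new.

**Theorem B.** *Let $\mathfrak g$ be any simple Lie algebra, let $\Lambda_0$ be dominant integral, and let $\Lambda_1,\dots,\Lambda_N$ be minuscule. For all $z$ in a nonempty Zariski-open set, $\operatorname{Sing}(V_{\Lambda_0}\otimes\dots\otimes V_{\Lambda_N})$ has a basis of Bethe vectors.*

Finding critical points by maximizing a product of distances goes back to Stieltjes [Sz, §§6.7–6.8]. Varchenko [V1] used it for real arrangements with positive exponents. Here the exponents have both signs, and in type B the solution need not be real. Related beta integrals for vector representations appear in [MT]. The idea of separating the points $z_k$ into different scales comes from [RV, MV1].

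## 2. Standard facts

Apart from textbook material, the proof of Theorem A uses only the basic property of the Bethe ansatz, which is (F1) below.

**(F1)** The function $\omega$ has no pole along $t_i=t_j$ if $(\beta_i,\beta_j)=0$, and none along $t_i=z_k$ if $(\beta_i,\Lambda_k)=0$. Indeed, the residues contain $[F_{\beta_i},F_{\beta_j}]=0$ and $F_{\beta_i}v_k=0$, respectively. At a solution $t$ of (1), the vector $\omega(z,t)$ is singular, has the weight of $t$, and satisfies $H_k\omega=E_k\omega$, where
$$E_k=\sum_{j\ne k}\frac{(\Lambda_k,\Lambda_j)}{z_k-z_j}-\sum_i\frac{(\Lambda_k,\beta_i)}{z_k-t_i}.\tag{4}$$
See [RV] or [MV1, §2.2]. This fact asserts neither that solutions exist nor that $\omega\neq0$.

**(F2)** Let $V$ be a vector representation or a minuscule representation, and let $\mu$ be dominant integral. Then $V_\mu\otimes V=\bigoplus_\nu V_{\mu+\nu}$, with one summand for each *admissible* weight $\nu$ of $V$. Here admissible means that $\mu+\nu$ is dominant and, for $\nu=0$ in type $B_r$, that also $(\mu,\alpha_r)>0$, where $\alpha_r$ is the short simple root. This is the classical Pieri rule, a special case of the Brauer–Klimyk formula [H, §24].

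**(F3)** An isolated solution of $n$ holomorphic equations in $n$ unknowns persists under a small holomorphic deformation. That is, the deformed systems have solutions tending to the given one. This is the open mapping theorem for finite holomorphic maps.

## 3. Two points

Place $V_\mu$ at $0$, and place a module $V$ with highest weight $\varpi$ and highest weight vector $v$ at $1$. Let $\nu$ be an admissible weight of $V$. Call the variables $s_1,\dots,s_n$ and their colours $\gamma_1,\dots,\gamma_n$, where $\sum_j\gamma_j=\varpi-\nu$. For real variables, (1) says that $s$ is a critical point of
$$\Psi(s)=\prod_j|s_j|^{(\mu,\gamma_j)}\,|1-s_j|^{(\varpi,\gamma_j)}\prod_{i<j}|s_i-s_j|^{-(\gamma_i,\gamma_j)}.$$
The component of the weight function in $v_\mu\otimes V$ is $v_\mu\otimes u(s)$, where
$$u(s)=\sum_{(j_1,\dots,j_n)}\frac{F_{\gamma_{j_n}}\cdots F_{\gamma_{j_1}}v}{(s_{j_1}-1)(s_{j_2}-s_{j_1})\cdots(s_{j_n}-s_{j_{n-1}})}\ \in V[\nu].\tag{5}$$
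The sum is over all orderings of $1,\dots,n$.

**Proposition 1.** *Let $V$ be the vector representation of type B, C or D. For every dominant integral $\mu$ and every admissible $\nu$, the two-point Bethe equations have a solution $s$ with all $s_j\ne0$ and $u(s)\ne0$.*

**Proof.** Use an orthonormal basis $e_1,\dots,e_r$ with $\varpi=e_1$ and $\alpha_k=e_k-e_{k+1}$ for $k<r$. The root $\alpha_r$ is $e_r$, $2e_r$ or $e_{r-1}+e_r$ in types B, C, D respectively. The weights of $V$ are the $\pm e_k$, together with $0$ in type B. Put $m=r-1$ in types B and C, and $m=r-2$ in type D.

To descend from $e_1$ to $-e_1$ through weights of $V$, one subtracts $\alpha_1,\dots,\alpha_m$, then the *middle roots*, then $\alpha_m,\dots,\alpha_1$. The middle roots are:

- $\alpha_r,\alpha_r$ in type B;
- $\alpha_r$ in type C;
- $\alpha_{r-1},\alpha_r$, in either order, in type D.

Name the corresponding variables
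$$a_1,\dots,a_m,\quad p,\ q,\quad b_m,\dots,b_1,\tag{6}$$
with no $q$ in type C. For a general $\nu$, the variables form the initial segment of (6) needed to reach $\nu$. If $\nu=e_1$, there are no variables and nothing to prove.

Let $\gamma$ be a root that can be subtracted last on the way to $\nu$. If $\nu\ne0$, then $(\nu,\gamma)\le-1$. Admissibility therefore gives
$$(\mu,\gamma)\ge1\ \text{ if }\nu\ne0,\qquad(\mu,\gamma)\ge\tfrac12\ \text{ if }\nu=0.\tag{7}$$

**Step 1: real solutions.** Exclude for now the case of type B with both $p$ and $q$ present. Let $U$ be the open polytope
$$1>a_1>\dots>a_m>\ p,q\ >b_m>\dots>b_1>0,\tag{8}$$
with absent variables deleted and no inequality between $p$ and $q$. Call the differences across the signs $>$ in (8) the *gaps*, and let $\delta$ be the smallest gap.

Neighbouring variables have adjacent colours. Together with $(\varpi,\alpha_1)=1$ and (7), this shows that every gap occurs in $\Psi$ with exponent at least $\frac12$. All differences occurring in $\Psi$ lie in $(0,1)$. The only factors with negative exponent are $(a_k-b_k)^{-2}$, one for each $b_k$ present.

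For such a $k$, define
$$(x,x')=\begin{cases}(a_{k+1},b_{k+1})&\text{if }k<m,\\ (p,p)&\text{if }k=m\text{ in type C},\\ (p,q)&\text{if }k=m\text{ in type D}.\end{cases}$$
The factors of $\Psi$ that link $a_k,b_k$ to each other and to these inner variables multiply to
$$\frac{(a_k-x)(x-b_k)}{a_k-b_k}\cdot\frac{(a_k-x')(x'-b_k)}{a_k-b_k}.\tag{9}$$
Different $k$ use different factors. By (3), each fraction in (9) is at most either difference in its numerator. Thus $\Psi$ is a product of numbers in $(0,1]$, one of which is at most $\delta^{1/2}$. Hence
$$0<\Psi\le\delta^{1/2}\quad\text{on }U.$$
So $\Psi$ tends to $0$ at the boundary of $U$ and attains a maximum inside $U$. A maximum point solves the Bethe equations.

**Step 2: type B with both $p$ and $q$ present.** Put $p=c+\mathrm i\eta$ and $q=c-\mathrm i\eta$ with $\eta>0$. Define $U$ and $\delta$ by (8), with $c$ in place of $p,q$. Write $a=a_m$. Write $b=b_m$ if this variable is present, and $b=0$ otherwise.

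The factors of $\Psi$ involving $p$ or $q$ multiply to
$$G=\frac{|a-p|^2\,|p-b|^2\,|p|^{\kappa}}{2\eta}.$$
Here $\kappa=2(\mu,\alpha_r)$ if $b_m$ is present, and $\kappa=2(\mu,\alpha_r)-2$ otherwise. In both cases $\kappa\ge0$, using (7) in the second.

For real $y\ne0$, the function $\tau\mapsto\log(y^2+e^{2\tau})$ has positive second derivative. Hence so does $\log G$ as a function of $\tau=\log\eta$. It also tends to $+\infty$ as $\tau\to\pm\infty$. Therefore $G$ has a unique minimum point $\eta_*$, which is a smooth function on $U$ by the implicit function theorem. It follows that
$$\widehat\Psi=\min_{\eta>0}\Psi$$
is smooth and positive on $U$.

To bound $\widehat\Psi$, evaluate at $\eta=d:=\min(a-c,\,c-b)$. Then
$$|a-p|^2\le2(a-c)^2,\qquad|p-b|^2\le2(c-b)^2,\qquad|p|^2\le2,$$
and (3) gives
$$G\le2^{1+\kappa/2}\,(a-b)^2\,d.$$
This cancels the factor $(a_m-b_m)^{-2}$, if it is present, and $d$ accounts for the two gaps next to $c$. Grouping the factors with $k<m$ as in (9), we obtain
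$$0<\widehat\Psi\le2^{1+\kappa/2}\,\delta^{1/2}.$$

So $\widehat\Psi$ attains a maximum in $U$. At that point, with $\eta=\eta_*$, we have $\partial_\eta\Psi=0$. By the chain rule, the derivatives of $\Psi$ in $a_k,b_k,c$ vanish too.

Apart from $p-q=2\mathrm i\eta$, the non-real differences in $\Psi$ come in conjugate pairs. So locally $\log\Psi$ differs by a constant from a branch of the holomorphic function obtained by dropping the absolute values. Since $a_k,b_k,c,\eta$ are linear coordinates on $\mathbb C^n$, all complex derivatives of that function vanish at our point. These are the Bethe equations.

In both steps all $s_j$ are nonzero.

**Step 3: $u(s)\ne0$.** An ordering contributes to (5) only if its colours descend through weights of $V$. These orderings arise from (6) by swapping some of the pairs $(a_k,b_k)$ and $(p,q)$ that are present. They all have the same nonzero numerator; in type D this uses $[F_{\alpha_{r-1}},F_{\alpha_r}]=0$. So we must show that the sum of
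$$\frac1{(1-s_{j_1})(s_{j_1}-s_{j_2})\cdots(s_{j_{n-1}}-s_{j_n})}$$
over these swaps is nonzero. If no pair is present, there is only one term. Otherwise we sum from the middle outwards.

The middle variables, placed between neighbours $x$ and $y$, contribute
$$K(x,y)=\frac1{(x-p)(p-y)}$$
in type C. In types B and D they contribute
$$K(x,y)=\frac1{(x-p)(p-q)(q-y)}+\frac1{(x-q)(q-p)(p-y)}=\frac{x-y}{(x-p)(x-q)(p-y)(q-y)}.$$
The last expression remains valid at $p=q$, which may occur in type D. In all types $K(y,x)=\pm K(x,y)$, and $K(a_m,b_m)\ne0$ when $b_m$ is present.

Including the next pair $a_k,b_k$ replaces $K(x,y)$ by
$$K(a_k,b_k)\left[\frac1{(x-a_k)(b_k-y)}\pm\frac1{(x-b_k)(a_k-y)}\right].$$
This has the same symmetry in $x,y$. For $x>a_k>b_k>y$ the bracket is nonzero, because both fractions are positive and the first is strictly larger. We can therefore continue outwards.

The outermost pair has no neighbour $y$. For it, the same formulas hold with all factors containing $y$ omitted, and the result is again nonzero. The remaining factors are nonzero and common to all terms. Hence $u(s)\neq0$. ∎

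*Remark.* Non-real variables cannot be avoided in Step 2. For $B_2$ with $\mu=e_1$ and $\nu=-e_1$, the unique solution [LMV, §3.2] is $a_1,b_1=\frac12\pm\frac1{\sqrt{20}}$ and $p,q=\frac12\pm\frac{\mathrm i}{\sqrt{60}}$.

## 4. Adding points

To apply (F3) we need solutions to be isolated. This is [MV2, Lemma 2.1], and we include the short proof.

**Lemma 2.** *Fix $z$ and the colours. If $\mu=\sum_k\Lambda_k-\sum_i\beta_i$ is dominant, then (1) has finitely many solutions.*

**Proof.** A bounded constructible subset of $\mathbb C^l$ is finite, so it suffices to prove boundedness. Otherwise there is a sequence of solutions in which the $t_i$ with $i$ in some nonempty set $S$ tend to infinity, while the others stay bounded. Put $\beta=\sum_{i\in S}\beta_i$. Multiply the $i$-th equation by $t_i$, sum over $S$, and pass to the limit:
$$0=(\beta,\mu+\beta)-\sum_{\substack{i<j\\ i,j\in S}}(\beta_i,\beta_j)=(\beta,\mu)+\tfrac12(\beta,\beta)+\tfrac12\sum_{i\in S}(\beta_i,\beta_i).$$
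The right side is positive, a contradiction. ∎

**Proposition 3.** *Suppose that each of $V_{\Lambda_1},\dots,V_{\Lambda_N}$ is a module as in (F2) for which the conclusion of Proposition 1 holds. Then, for all $z$ in a nonempty Zariski-open set, $\operatorname{Sing}(V_{\Lambda_0}\otimes\dots\otimes V_{\Lambda_N})$ has a basis of Bethe vectors. If the weights of each of $V_{\Lambda_1},\dots,V_{\Lambda_N}$ are totally ordered by dominance, the open set can be chosen so that the joint spectrum is also simple.*

**Proof.** We first find one suitable $z$, by induction on $N$. For $N=0$, the empty solution gives $v_0$.

Let $M=V_{\Lambda_0}\otimes\dots\otimes V_{\Lambda_{N-1}}$ and $V=V_{\Lambda_N}$. By induction, choose $z'=(z_0,\dots,z_{N-1})$ and a set $T$ of solutions whose Bethe vectors form a basis of $\operatorname{Sing}M$. Consider the pairs $(t^0,\nu)$, where $t^0\in T$ and $\nu$ is admissible for the weight $\mu$ of $t^0$. By (F2), the number of such pairs is $\dim\operatorname{Sing}(M\otimes V)$. For each pair, take a two-point solution $s^0\in\mathbb C^n$ as in Proposition 1.

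**Solutions.** Put $z_N=1/\varepsilon$. We look for a solution consisting of *old* variables $t_i$ and *new* variables $s_j/\varepsilon$, with $(t,s)$ near $(t^0,s^0)$. The equations for the old variables are those of $M$, up to terms $O(\varepsilon)$. The equations for the new variables, divided by $\varepsilon$, are
$$\sum_{k<N}\frac{(\gamma_j,\Lambda_k)}{s_j-\varepsilon z_k}-\sum_i\frac{(\gamma_j,\beta_i)}{s_j-\varepsilon t_i}+\frac{(\gamma_j,\Lambda_N)}{s_j-1}-\sum_{j'\ne j}\frac{(\gamma_j,\gamma_{j'})}{s_j-s_{j'}}=0.$$
Since all $s_j^0\ne0$, the whole system is holomorphic near $(t^0,s^0,0)$. At $\varepsilon=0$ the first two sums combine to $(\gamma_j,\mu)/s_j$. The system then splits into the equations of $M$ and the two-point equations of $V_\mu\otimes V$.

By Lemma 2, $(t^0,s^0)$ is an isolated solution of the split system. By (F3), there are solutions $(t,s)\to(t^0,s^0)$ as $\varepsilon\to0$.

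**Vectors.** Consider the rational function
$$W(t,s,\varepsilon)=\varepsilon^{-n}\,\omega\big((z',1/\varepsilon),\,(t,s/\varepsilon)\big).$$
In each summand of (2), every variable contributes one denominator: itself minus its predecessor in its list, or minus $z_k$ if it comes first. Each new variable thus contributes a factor $\varepsilon$, and these factors cancel $\varepsilon^{-n}$. An old variable contributes an extra factor $\varepsilon$ when its predecessor is a new variable or $z_N$. In particular, $W$ has no pole along $\varepsilon=0$.

The mixed denominators $s_j-\varepsilon t_i$, $s_j-\varepsilon z_k$ and $1-\varepsilon t_i$ do not vanish at $(t^0,s^0,0)$. Any other denominator that vanishes there is not a pole of the sum, by (F1). So $W$ is holomorphic at this point.

Now set $\varepsilon=0$ and sort the summands by their last list.

- If that list contains an old variable, the first such variable gives an extra factor $\varepsilon$, so the summand vanishes.
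- The summands in which it consists of all the new variables add up to $\omega(z',t)\otimes u(s)$.
- In the other summands it consists of a proper subset of the new variables, so the last tensor factor has weight greater than $\nu$.

Hence the rescaled Bethe vector of the pair $(t^0,\nu)$ tends to a vector in
$$\omega(z',t^0)\otimes u(s^0)\;+\;\bigoplus_{\nu'>\nu}M\otimes V[\nu'].\tag{10}$$

These limits are linearly independent. Indeed, in a nontrivial relation choose a minimal $\nu$ that occurs, and project to $M\otimes V[\nu]$. Only the leading terms in (10) with this $\nu$ survive. They are independent, because the $\omega(z',t^0)$ are independent and each $u(s^0)\ne0$. So for small $\varepsilon\neq0$ the Bethe vectors are independent, and by the count above they form a basis.

**Spectrum.** Assume the weights are totally ordered and, inductively, that the elements of $T$ have distinct joint eigenvalues. By (4), the eigenvalues $E_0,\dots,E_{N-1}$ of the pair $(t^0,\nu)$ tend to those of $t^0$. For small $\varepsilon$, this separates pairs with different $t^0$.

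For pairs with the same $t^0$, use the operator $\sum_kz_kH_k=\sum_{j<k}\Omega^{(j,k)}$. On singular vectors of weight $\xi$ it acts by $\frac12\big(\chi(\xi)-\sum_k\chi(\Lambda_k)\big)$. Here $\chi(\xi)=(\xi,\xi+2\rho)$ is the Casimir eigenvalue and $\rho$ is the half-sum of the positive roots. For admissible $\nu>\nu'$,
$$\chi(\mu+\nu)-\chi(\mu+\nu')=\big(\nu-\nu',\ (\mu+\nu)+(\mu+\nu')+2\rho\big)>0.$$
So the joint spectrum is simple. This completes the induction.

**Generic points.** Let $Z$ be the set of $z$ admitting a basis of Bethe vectors, required to have distinct joint eigenvalues in the totally ordered case. We have shown that $Z\neq\varnothing$.

Only finitely many colourings give weights of the tensor product. So $Z$ is a finite union of projections of constructible sets, and is constructible by Chevalley's theorem. By Lemma 2, (F3) and continuity, $Z$ is open in the usual topology, hence Zariski dense. A dense constructible set contains a nonempty Zariski-open set. ∎

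**Proof of Theorem A.** Combine Propositions 1 and 3 with (F1). In types B and C, the weights of the vector representation are totally ordered. ∎

## 5. Minuscule representations

By Proposition 3, Theorem B follows from the next statement. Here, and only here, we use Varchenko's theorem [V2]: *for any simple Lie algebra, the Bethe vector of an isolated solution of (1) is nonzero.*

**Proposition 4.** *The conclusion of Proposition 1 holds for every minuscule representation $V$.*

**Proof.** For a weight $\xi$ of $V$ and a simple root $\gamma$, we have $(\xi,\gamma)\le\frac12(\gamma,\gamma)$. Equality holds exactly when $\xi-\gamma$ is a weight.

Order the colours so that every $\nu_j=\varpi-\gamma_1-\dots-\gamma_j$ is a weight of $V$, and call such an ordering a *path*. Then $\nu_0=\varpi$ and $\nu_n=\nu$. With $d_j=\frac12(\gamma_j,\gamma_j)$, we have $(\nu_{j-1},\gamma_j)=d_j$. Exchanging two consecutive orthogonal colours in a path gives another path. Set
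$$U=\{s\in(0,1)^n:\ s_i>s_j\text{ whenever }i<j\text{ and }(\gamma_i,\gamma_j)\ne0\}.$$

We claim that $\Psi$ tends to $0$ at the boundary of $U$. Take a sequence in $U$ converging to a point $\bar s$, along which $\Psi$ is bounded away from $0$. We must show that $\bar s\in U$.

After a small perturbation and passage to a subsequence, the coordinates are distinct and occur in a fixed order. Sorting them exchanges only orthogonal colours. So after relabelling we still have a path and the same description of $U$, and $s_0:=1>s_1>\dots>s_n>0$. Comparing exponents gives
$$\Psi=\prod_{j=1}^n\left[s_j^{(\mu,\gamma_j)}(1-s_j)^{d_j}\prod_{1\le i<j}\left(\frac{s_i-s_j}{s_{i-1}-s_j}\right)^{d_j-(\nu_{i-1},\gamma_j)}\right].$$
All bases lie in $(0,1)$ and all exponents are nonnegative. So every factor is bounded away from $0$. In particular $\bar s_1<1$. Also $\bar s_n>0$, because $(\mu,\gamma_n)\ge-(\nu,\gamma_n)=d_n>0$.

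Consider a maximal run of equal coordinates, $\bar s_{i-1}>\bar s_i=\dots=\bar s_k$. For $i<j\le k$, the ratio $(s_i-s_j)/(s_{i-1}-s_j)$ tends to $0$, so its exponent vanishes. Together with the path condition for $j=i$, this gives
$$(\nu_{i-1},\gamma_j)=d_j\qquad(i\le j\le k).$$
Hence $\nu_{i-1}-\gamma_h$ is a weight for $i\le h\le k$. Its product with $\gamma_j$ is at most $d_j$, so $(\gamma_h,\gamma_j)\ge0$ within the run. On the other hand,
$$\sum_{i\le h<j}(\gamma_h,\gamma_j)=(\nu_{i-1}-\nu_{j-1},\gamma_j)=0.$$
So the colours in each run are pairwise orthogonal. This means that $\bar s\in U$, and the claim follows.

Therefore $\Psi$ attains a maximum at some $s\in U$, and $s$ solves the Bethe equations. By Lemma 2 and [V2], its Bethe vector is nonzero.

A nonzero singular vector of $V_\mu\otimes V$ has a nonzero component in $v_\mu\otimes V$. Indeed, a component whose first weight is maximal is killed by the raising operators acting on the first factor. Hence $u(s)\ne0$. ∎
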